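# The sharp horizon for relative arbitrage with any number of stocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an equity market with $n$ stocks, about which it is known only that the total quadratic variation of the market weights up to time $t$ is at least $t$. We show that every such market can be outperformed over $[0,T]$ if and only if
$$T>\frac{\sqrt{1-2/n}}{\arccos(-1/(n-1))}.$$
This threshold was known for $n\le3$; it increases to $2/\pi$. Beyond it, one long-only investment rule outperforms all these markets at once. For every horizon, we also show that the highest guaranteed return relative to the market, from the least favorable initial configuration, is given by a two-dimensional control problem. There is a least favorable model in which all stocks but two have equal weights. The results cover diverse markets as well, and give the lifetime of the minimum curvature flow of every regular polytope.

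## 1. Introduction

Take an equity market with $n\ge3$ stocks, whose market weights $\mu=(\mu_1,\dots,\mu_n)$ form a continuous semimartingale in the unit simplex $\Delta_n$. An investor knows nothing about the drifts. About the covariances she knows only that the market is *sufficiently volatile*:
$$A(t):=\sum_{i=1}^n\langle\mu_i\rangle(t)\ge t\qquad\text{for all }t\ge0.\tag{1.1}$$
She may also know that the market is *diverse*, in the sense that
$$\max_i\mu_i(t)\le 1/k\qquad\text{for all }t\ge0\tag{1.2}$$
for a given integer $1\le k\le n-1$. The choice $k=1$ imposes no restriction.

How much time does she need to be certain of beating the market portfolio? Which investment rule should she use? And which of the possible markets leaves her the smallest return?

*Answers.* The critical horizon is
$$T_*=\Big(\frac1k-\frac1n\Big)\frac{\sin\omega}{\omega},\qquad\text{where}\quad\omega=\arccos\Big(1-\frac{n}{k(n-k)}\Big).\tag{1.3}$$
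For $k=1$ this reads
$$T_*(n)=\frac{\sqrt{1-2/n}}{\arccos(-1/(n-1))}\ \uparrow\ \frac2\pi\qquad(n\to\infty).\tag{1.4}$$
Some market satisfying (1.1) and (1.2) is free of relative arbitrage on $[0,T_*]$. For each $T>T_*$, a single long-only rule beats every such market by a fixed margin from time $T$ on. This rule holds the market portfolio and sells a small amount of the strategy generated by the convex function in (5.6) below.

As for the return, equal weights are the least favorable initial configuration, at every horizon. From there, a least favorable model moves on a finite union of triangles. When $k=1$, these consist of the configurations in which all but the two largest weights are equal. Thus a control problem with $n-1$ state variables reduces exactly to one with two.

The triangles join the center of the state space to its edges, and each has the angle $\omega$ at the center. The number $T_*$ is twice the area of a triangle divided by $\omega$. This is the time that curve shortening needs to pull the outer edge to the center. To show that no market does better, we rotate the shrinking curves about the axes through the vertices and fill the gaps with a piece of a sphere.

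*Relation to earlier work.* Fernholz and Karatzas (2011), building on their 2010 paper, introduced the arbitrage function under model uncertainty. This is the reciprocal of the highest return relative to the market that can be guaranteed when the covariances are only known to lie in given compact sets. They characterized it by a Hamilton–Jacobi–Bellman inequality, by a maximal probability of containment, and by a game. Wang (2015) obtained a viscosity characterization, and Biagini, Bouchard, Kardaras and Nutz (2017) proved a general superhedging duality. Section 3 adapts this circle of ideas to the unbounded, degenerate constraint (1.1).

That volatility yields relative arbitrage over long horizons goes back to Fernholz (2002) and Fernholz and Karatzas (2005). Under (1.1), a quadratic generating function works for $T>1-1/n$; see Karatzas and Ruf (2017). Fernholz, Karatzas and Ruf (2018) showed that arbitrage can fail over short horizons.

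The closest work is Larsson and Ruf (2021). They proved $T_*(3)=\sqrt3/(2\pi)$ by curve shortening, and the use of that flow and of its area formula is their idea. For $n\ge4$ they characterized the horizon through the minimum curvature flow of the simplex, which they studied further in Larsson and Ruf (2024). They also asked whether one generating function works in every sufficiently volatile market. Lai, Shkolnikov and Soner (2025) extended the characterization to eigenvalue constraints. Earlier representations of geometric flows by control problems and games are due to Soner and Touzi (2003) and Kohn and Serfaty (2006).

To our knowledge, neither the value of $T_*(n)$ for any $n\ge4$ nor its limit was known, and the reduction to two dimensions is new. We do not treat the variant of (1.1) based on the excess growth rate.

*Preview.* Section 2 describes the models and investment rules. Section 3 identifies the arbitrage function with a containment probability. Section 4 constructs a planar flow, which yields the generating function in Section 5 and the sharp horizon in Section 6. Section 7 proves the reduction to two dimensions and exhibits a least favorable model.

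## 2. Sufficiently volatile markets

The arguments use only two properties of the state space, which we isolate first.

### 2.1. Balanced polytopes

Let $E$ be a Euclidean space and $\mathcal V$ a finite set of unit vectors spanning $E$. Fix $R>0$ and $0<\omega<\pi$, and put $\theta=\omega/2$. We call $P=\operatorname{conv}(R\mathcal V)$ *balanced of type* $(R,\omega)$ if:

* any two distinct elements of $\mathcal V$ make an angle of at least $\omega$;
* every $v\in\mathcal V$ has at least one *neighbor* $w\sim v$, meaning an element of $\mathcal V$ at angle exactly $\omega$, and the sum of the neighbors of $v$ is a multiple of $v$.

The word is borrowed from a stronger notion for spherical configurations; see Cohn, Elkies, Kumar and Schürmann (2010).

For $w\sim v$, define a unit vector $e_{vw}\perp v$ and an arc $\nu_{vw}$ by
$$w=v\cos\omega+e_{vw}\sin\omega,\qquad \nu_{vw}(\psi)=v\cos\psi+e_{vw}\sin\psi.\tag{2.1}$$
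If $d_v$ is the number of neighbors of $v$, then
$$\sum_{w\sim v}e_{vw}=0,\qquad\sum_{v\in\mathcal V}d_v\,v=0.\tag{2.2}$$
The second identity follows by summing the first formula of (2.1) over all ordered pairs of neighbors. In particular, $0$ is an interior point of $P$. Also $\dim E\ge2$.

We set
$$a(x)=\max_{v\in\mathcal V}x\cdot v,\qquad \alpha(x)=\min\{\theta,\arccos(a(x)/|x|)\},\tag{2.3}$$
with $\alpha(0)=0$. Thus $\alpha(x)$ is the angle from $x$ to the nearest element of $\mathcal V$, truncated at $\theta$.

**Remark 1.** Suppose $x\neq0$ makes an angle $\psi\le\theta$ with $v\in\mathcal V$. By the triangle inequality on the sphere, $v$ is a nearest element. A second nearest element $w$ exists only if $\psi=\theta$, $w\sim v$ and $x=|x|\nu_{vw}(\theta)$. There is never a third.

The *fan* of $P$, and the cone it generates, are
$$C=\bigcup_{v\sim w}\operatorname{conv}\{0,Rv,Rw\},\qquad\Sigma=\bigcup_{s>0}sC.\tag{2.4}$$
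Every point of $\Sigma$ can be written as $r\nu_{vw}(\psi)$ with $r\geq0$ and $0\le\psi\le\theta$. It belongs to the triangle $\operatorname{conv}\{0,Rv,Rw\}$ exactly when
$$r\cos(\theta-\psi)\le R\cos\theta.\tag{2.5}$$
From now on $P$ is balanced of type $(R,\omega)$, and
$$T_*:=R^2\,\frac{\sin\omega}{\omega}.\tag{2.6}$$

### 2.2. The equity market

Let $\mathbf c=(1/n,\dots,1/n)$, and let $\Delta_{n,k}$ consist of the points of $\Delta_n$ whose coordinates are all at most $1/k$. Its vertices are the vectors with $k$ coordinates equal to $1/k$ and the rest zero. They lie at squared distance $1/k-1/n$ from $\mathbf c$, and their smallest squared mutual distance is $2/k^2$.

Take $E=\{x\in\mathbb R^n:\sum_ix_i=0\}$ and $P=\Delta_{n,k}-\mathbf c$. The sum of the vertices nearest to a given vertex of $P$ is invariant under all coordinate permutations fixing that vertex, so it is a multiple of the vertex. Hence $P$ is balanced, with
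$$R^2=\frac1k-\frac1n,\qquad\cos\omega=1-\frac n{k(n-k)},$$
and (2.6) becomes (1.3). We refer to this as the *equity case*, and write $X=\mu-\mathbf c$.

### 2.3. Admissible models and investment rules

For a continuous semimartingale $X$ in $E$, write $A=\operatorname{tr}\langle X\rangle$. The class $\mathfrak M(x)$ of *admissible models* consists of the continuous $P$-valued semimartingales with $X(0)=x$ and $A(t)\ge t$ for all $t$, on arbitrary filtered probability spaces. A process with these properties on $[0,T]$ extends to an admissible model: continue it as a reflected Brownian motion on a segment in $P$.

A *strategy* in a given model consists of an initial wealth $r\geq0$ and a predictable, $X$-integrable process $\varphi$, such that
$$Z=r+\int_0^\cdot\varphi\cdot dX$$
is nonnegative. In the equity case $Z$ is wealth relative to the market, and the self-financing holdings are
$$\vartheta_i=Z+\varphi\cdot(\mathfrak e_i-\mu),\qquad i=1,\dots,n,\tag{2.7}$$
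where $\mathfrak e_i$ is the $i$th unit vector. The strategy is *long-only* if all $\vartheta_i\ge0$. It is a *relative arbitrage* over $[0,T]$ if $Z(T)\ge r$ almost surely and $Z(T)>r$ with positive probability.

An *investment rule* specifies $\varphi$ as a nonanticipative functional of the observed paths of $X$ and $\langle X\rangle$, the same in all models. Following Fernholz and Karatzas (2011), we define for $T>0$ the *arbitrage function*
$$\mathfrak u(T,x)=\inf\{r\ge0:\text{ some rule has }Z\ge0\text{ and }Z(T)\ge1\text{ a.s. in every model of }\mathfrak M(x)\}.\tag{2.8}$$
Clearly $\mathfrak u\le1$. The highest guaranteed return relative to the market is $1/\mathfrak u(T,x)$.

## 3. Containment probabilities

For a compact set $S\subset E$, a point $x\in S$ and $T>0$, let
$$Q_S(T,x)=\sup\mathbb Q\big(A(\infty)\ge T\big),\tag{3.1}$$
where the supremum is over all continuous $S$-valued martingales started at $x$.

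**Lemma 1.** *Let compact sets $S_j$ decrease to $S$, and let $x_j\to x$ and $T_j\to T$. Let $X_j$ be a continuous $S_j$-valued martingale started at $x_j$. Then there are a continuous $S$-valued martingale $X$ started at $x$ and a random variable $\zeta$, such that $A(t)=t\wedge\zeta$ and*
$$\mathbb Q(\zeta\ge T)\ge\limsup_j\mathbb Q_j\big(A_j(\infty)\ge T_j\big).$$
*In particular, such a martingale attains the supremum in (3.1).*

*Proof.* Pass to a subsequence realizing the upper limit. After a time change we may assume $A_j(t)=t\wedge\zeta_j$, where $\zeta_j=A_j(\infty)$. The expectations $\mathbb E\zeta_j$ are bounded, and the Burkholder–Davis–Gundy inequality bounds $\mathbb E|X_j(t)-X_j(s)|^4$ by a constant times $|t-s|^2$. So $(X_j,\zeta_j)$ converges in law along a subsequence, to $(X,\zeta)$ say.

The martingales $X_j(t)$ and $|X_j(t)|^2-t\wedge\zeta_j$ are uniformly bounded on bounded time intervals. Their limits are therefore martingales in the filtration generated by $(X(t),t\wedge\zeta)$. This gives $A(t)=t\wedge\zeta$. The portmanteau theorem gives the remaining claims. $\square$

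### 3.1. Smooth supersolutions

We write $D^2_{\xi\xi}$ for the second spatial derivative in the direction $\xi$. Let $\mathcal U(S)$ be the class of smooth functions $U:\mathbb R\times E\to\mathbb R$ for which, on $\mathbb R$ times some neighborhood of $S$,
$$U(\tau,z)\ge\mathbf 1_{\{\tau\le0\}},\qquad\tfrac12D^2_{\xi\xi}U<\partial_\tau U\le0\quad\text{for all unit vectors }\xi.\tag{3.2}$$
For such $U$ and every continuous $S$-valued semimartingale started at $x$, Itô's formula gives
$$U\big(T-A(t),X(t)\big)\le U(T,x)+\int_0^tDU(T-A,X)\cdot dX.\tag{3.3}$$

The next result is a duality in the manner of Fleming and Vermes (1989). Its proof uses the device of perturbing and mollifying from Krylov (2000).

**Proposition 1.** *We have $Q_S(T,x)=\inf\{U(T,x):U\in\mathcal U(S)\}$.*

*Proof.* If $X$ is a martingale, the right-hand side of (3.3) is a nonnegative local martingale. Fatou's lemma then gives $\mathbb Q(A(\infty)\ge T)\le U(T,x)$.

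For the converse, fix $\delta\in(0,1)$ and let $O$ be the open $3\delta$-neighborhood of $S$. For $z\in O$, let $q(\tau,z)$ be the supremum of $\mathbb Q(A(\infty)>\tau)$ over continuous martingales that start at $z$ and stay in some compact subset of $O$. Then $q$ is nonincreasing in $\tau$ and equals $1$ for $\tau<0$. It is lower semicontinuous, because small translates of such a martingale are of the same kind, and because $\mathbb Q(A(\infty)>\tau)$ is lower semicontinuous in $\tau$.

Let $\sigma$ be the exit time of a standard Brownian motion $B$ from $(-\varepsilon,\varepsilon)$. If $|\xi|=1$ and $z+[-\varepsilon,\varepsilon]\xi\subset O$, we claim that
$$q(\tau,z)\ge\mathbb E\,q\big(\tau-\sigma,z+B(\sigma)\xi\big).\tag{3.4}$$
Indeed, follow $z+B\xi$ until $\sigma$, and stop if $\sigma>\tau$. Otherwise round $\tau-\sigma$ up to a multiple of $1/m$, and continue with a $1/m$-optimal martingale for that value and the current position. Only finitely many continuations are involved. Letting $m\to\infty$ gives (3.4), by Fatou's lemma and lower semicontinuity.

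Extend $q$ by zero outside $O$. Let $U_0$ be its convolution with a smooth probability density supported in $(0,\delta)\times\{|z|<\delta\}$. Within distance $\delta$ of $S$, this function is nonnegative, is nonincreasing in $\tau$, equals $1$ for $\tau\le0$, and satisfies (3.4) for $\varepsilon<\delta$. Its derivatives are bounded. Applying Dynkin's formula, dividing by $\mathbb E\sigma=\varepsilon^2$ and letting $\varepsilon\downarrow0$, we get $\frac12D^2_{\xi\xi}U_0\le\partial_\tau U_0$ there.

Let $\Lambda$ bound $|z|^2$ on the $3$-neighborhood of $S$. Then $U=U_0+\delta(\Lambda-|z|^2)$ belongs to $\mathcal U(S)$, and
$$U(T,x)\le\delta\Lambda+\sup_{|z-x|<\delta}q(T-\delta,z).$$
By Lemma 1, the upper limit of the right-hand side as $\delta\downarrow0$ is at most $Q_S(T,x)$. $\square$

### 3.2. The arbitrage function

**Proposition 2.** *We have $\mathfrak u=Q_P$, and this function is concave in $x$. Moreover, let $X$ be a continuous $P$-valued martingale under $\mathbb Q$, with $A(t)=t\wedge\zeta$ and $\mathbb Q(\zeta\ge T)>0$. Under $\mathbb P=\mathbb Q(\,\cdot\mid\zeta\ge T)$ it is an admissible model on $[0,T]$, in which every strategy with $Z(T)\ge1$ has $r\ge\mathbb Q(\zeta\ge T)$.*

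*Proof.* For $U\in\mathcal U(P)$, take $r=U(T,x)$ and $\varphi=DU(T-A,X)$. By (3.3), this rule has $Z\ge0$ and $Z(T)\ge1$ in every model of $\mathfrak M(x)$. Proposition 1 gives $\mathfrak u\le Q_P$. It also shows that $Q_P(T,\cdot)$ is an infimum of concave functions.

For the last assertion, note that $\mathbb P\ll\mathbb Q$. So $X$ is a $\mathbb P$-semimartingale with $A(t)=t$ on $[0,T]$. Given a strategy with $Z(T)\geq1$, choose a version of $\varphi$ that is predictable in the original filtration. Let $\sigma_m$ be the first time at which $\int\varphi^\top d\langle X\rangle\varphi$ reaches $m$ or $r+\int\varphi\cdot dX$ reaches $-1/m$, truncated at $T$.

The stopped integral is a $\mathbb Q$-martingale. On $\{\zeta\ge T\}$ it agrees with the $\mathbb P$-integral, so on this event $\sigma_m=T$ for all large $m$. Hence
$$r\ge\mathbb Q(\zeta\ge T,\ \sigma_m=T)-1/m\longrightarrow\mathbb Q(\zeta\ge T).$$
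Together with Lemma 1, this proves $\mathfrak u\ge Q_P$. $\square$

## 4. Curve shortening in a sector

Call $h:\mathbb R\to\mathbb R$ a *profile* if it is smooth, even and $\omega$-periodic, and if $\varrho=h+h''$ is positive and is nondecreasing on $[0,\theta]$. Geometrically, $h$ is the support function of a convex arc and $\varrho$ is its radius of curvature. Primes denote derivatives in the angular variable $\psi$.

A profile satisfies $h'(0)=h'(\theta)=0$. For $0\le\psi\le\theta$ this gives
$$h(\psi)\sin\psi+h'(\psi)\cos\psi=\int_0^\psi\varrho(s)\cos s\,ds\tag{4.1}$$
and Green's formula
$$h(\psi)=\int_0^\theta\frac{\cos(\psi\wedge s)\cos(\theta-\psi\vee s)}{\sin\theta}\,\varrho(s)\,ds.\tag{4.2}$$
We set
$$\mathcal T[h]=\frac1\theta\int_0^\theta h\varrho\,d\psi.\tag{4.3}$$
The kernel in (4.2) lies between two positive constants. Consequently $h>0$, and $h/\sqrt{\mathcal T[h]}$ lies between two positive constants that depend only on $\theta$.

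**Lemma 2.** *For every $\varepsilon>0$ there are profiles $h^-$ and $h^+$ with $h^-<R\cos\psi<h^+$ on $[0,\theta]$ and $|\mathcal T[h^\pm]-T_*|<\varepsilon$.*

*Proof.* Let $\varrho_m$ be the multiple of $\exp(-m\cos(\pi\psi/\theta))$ whose integral over $[0,\theta]$ is $R\sin\theta$. Formula (4.2), extended evenly and periodically, defines a profile $h_m$. As $m\to\infty$, the mass of $\varrho_m$ concentrates at $\theta$. So $h_m\to R\cos\psi$ uniformly on $[0,\theta]$, and
$$\mathcal T[h_m]\to R^2\sin\theta\cos\theta/\theta=T_*.$$
Now multiply $h_m$ by constants close to one. $\square$

When $2\pi/\omega$ is an integer, the flow in the next lemma is that of Gage and Hamilton (1986). We need arbitrary angles, so we give a proof, using the curvature estimate of Tso (1985).

**Lemma 3.** *Let $h_0$ be a profile and $T_0=\mathcal T[h_0]$. There is a smooth family of profiles $h(t,\cdot)$, $0\le t<T_0$, such that*
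$$\partial_th=-\frac1{2\varrho},\qquad h(0,\cdot)=h_0,\tag{4.4}$$
*and $h(t,\cdot)\to0$ uniformly as $t\uparrow T_0$.*

*Proof.* Consider, on $\mathbb R/\omega\mathbb Z$, the equation
$$\partial_t\kappa=\tfrac12\kappa^2(\kappa''+\kappa),\qquad\kappa(0,\cdot)=1/(h_0+h_0'').\tag{4.5}$$
By standard quasilinear parabolic theory [see Lieberman (1996)], it has a unique smooth positive solution on a maximal interval $[0,t^*)$, and $t^*$ can be finite only if $\kappa$ or $1/\kappa$ is unbounded.

The maximum principle shows that $\min\kappa$ is nondecreasing. Uniqueness shows that $\kappa$ is even. The derivative $f=\kappa'$ solves
$$\partial_tf=\tfrac12\kappa^2f''+\kappa\kappa'f'+\tfrac32\kappa^2f,$$
vanishes at $0$ and $\theta$, and is initially nonpositive on $[0,\theta]$. It therefore stays nonpositive there.

Put $h=h_0-\frac12\int_0^t\kappa\,ds$. By (4.5) we have $h+h''=1/\kappa$, so $h(t,\cdot)$ is a profile and (4.4) holds. Integration by parts gives
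$$\frac d{dt}\mathcal T[h]=\frac2\theta\int_0^\theta\varrho\,\partial_th\,d\psi=-1.$$
Thus $t^*\le T_0$, and $h$ is comparable to $\sqrt{T_0-t}$.

It remains to exclude $t^*<T_0$. In that case $h\ge2b$ on $[0,t^*)$ for some $b>0$. Let $\Phi=\kappa/(h-b)$, and suppose that its maximum over a time interval $[0,t']$ is attained at a positive time. At that point $\kappa''\le\Phi h''$, so $\kappa''+\kappa\le\Phi(1/\kappa-b)$. Therefore
$$0\le\partial_t\Phi=\frac{\kappa^2(\kappa''+\kappa)}{2(h-b)}+\frac{\Phi^2}2\le\frac{\Phi^2}2(2-b\kappa).$$
This forces $\Phi\le\kappa/b\le2/b^2$. Hence $\Phi$ is bounded on $[0,t^*)$, and so is $\kappa$. This is a contradiction. $\square$

## 5. A generating function for all admissible models

**Proposition 3.** *For every $T>T_*$ there are a smooth convex function $G:E\to(0,\infty)$ and a constant $\beta>0$ such that*
$$D^2_{\xi\xi}G\ge2\beta G\ \text{ on }P\text{ for all unit }\xi,\qquad e^{-\beta T}\max_PG<\min_PG.\tag{5.1}$$

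*Proof.* By Lemma 2, choose a profile $h_0$ and $\delta>0$ with $h_0\ge R\cos\psi+\delta$ on $[0,\theta]$ and $T_0=\mathcal T[h_0]<T$. Let $h$ be the flow of Lemma 3. Fix $t_1\in(0,T_0)$ with $h(t_1,\cdot)\le\delta/2$.

*Step 1: a family of convex bodies.* For $0\le t\le t_1$ and $p\in E$, set
$$H(t,p)=|p|\,h\big(t,\alpha(p)\big).\tag{5.2}$$
If $\psi_v$ denotes the angle between $p$ and $v$, the caps $\{\psi_v<\theta\}$ are disjoint. So
$$H(t,p)=|p|h(t,\theta)+\sum_{v\in\mathcal V}|p|\big[h(t,\psi_v\wedge\theta)-h(t,\theta)\big].$$
Since $h$ is even and $h'(t,\theta)=0$, the gradient of $H(t,\cdot)$ exists and is locally Lipschitz on $E\setminus\{0\}$.

Inside a cap, at angle $\psi\in(0,\theta)$, the matrix $|p|D^2H$ has eigenvalue $0$ in the radial direction and $\varrho(t,\psi)$ along the meridian. In the remaining directions its eigenvalue is
$$h+h'\cot\psi=\frac1{\sin\psi}\int_0^\psi\varrho(t,s)\cos s\,ds\ \in\ \big(0,\varrho(t,\psi)\big],$$
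by (4.1) and the monotonicity of $\varrho$. Outside the closed caps the eigenvalues are $0$ and $h(t,\theta)$. The same formula at $\psi=\theta$ gives $h(t,\theta)\le\varrho(t,\theta)$. Writing $\varrho=\varrho(t,\alpha(p))$, we conclude that
$$0\le D^2H\le\frac{\varrho}{|p|}I\quad\text{for a.e. }p,\qquad\partial_tH=-\frac{|p|}{2\varrho}.\tag{5.3}$$

In particular, $H(t,\cdot)$ is convex and positively homogeneous. It is thus the support function of a convex body $K_t$. Since $H(0,p)\ge Ra(p)+\delta|p|$, the body $K_0$ contains the closed $\delta$-neighborhood of $P$. The body $K_{t_1}$ lies in the ball of radius $\delta/2$ about the origin.

*Step 2: the squared distance.* As in Ambrosio and Soner (1996), we work with
$$F(t,x)=\operatorname{dist}(x,K_t)^2=\max_{p\in E}\big\{2p\cdot x-2H(t,p)-|p|^2\big\}.\tag{5.4}$$
The unique maximizer $p$ is $x$ minus its projection on $K_t$. The function $F(t,\cdot)$ is convex, with Lipschitz gradient $2p$. By the envelope theorem, $\partial_tF=-2\partial_tH(t,p)=|p|/\varrho$.

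Let $c$ be the maximum of $1/\varrho^2$ over $[0,t_1]\times[0,\theta]$. We claim that, for every $t$ and every unit vector $\xi$,
$$\tfrac12D^2_{\xi\xi}F\ge\partial_tF-cF\qquad\text{for a.e. }x.\tag{5.5}$$
On $K_t$ the right-hand side vanishes, so the claim follows from convexity. Off $K_t$ we have $x=p+DH(t,p)$. This relation is a locally bi-Lipschitz correspondence between $x\notin K_t$ and $p\ne0$, so it preserves null sets. Hence $\frac12D^2F=(I+D^2H)^{-1}$ almost everywhere off $K_t$. By (5.3),
$$\tfrac12D^2_{\xi\xi}F\ge\frac{|p|}{|p|+\varrho}\ge\frac{|p|}\varrho-\frac{|p|^2}{\varrho^2}.$$
Since $F=|p|^2$, this proves (5.5).

*Step 3: a Laplace transform.* Let $\bar F(t,\cdot)$ be the convolution of $F(t,\cdot)$ with a smooth probability density that is positive exactly on $\{|z|<\delta\}$. Then $\bar F$ satisfies (5.5) everywhere, and $\bar F(0,\cdot)=0$ on $P$. Also $\bar F(t_1,\cdot)>0$ everywhere, because $K_{t_1}$ contains no ball of radius $\delta$. For $\lambda>c$, define
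$$G(x)=\int_0^{t_1}e^{-\lambda t}\bar F(t,x)\,dt.\tag{5.6}$$
Integrating (5.5) by parts in $t$ gives $\frac12D^2_{\xi\xi}G\ge(\lambda-c)G$ on $P$.

Let $m>0$ and $M$ be the minimum and maximum over $P$ of $\int_0^{t_1}\bar F\,dt$. They do not depend on $\lambda$, and $me^{-\lambda t_1}\le G\le M$ on $P$. Since $t_1<T$, we obtain (5.1) with $\beta=\lambda-c$ for all large $\lambda$. $\square$

### 5.1. The investment rule

The strategy generated multiplicatively by $G$, in the sense of Fernholz (2002), has value
$$Y=G(X)\exp\Big(-\frac12\int_0^\cdot\frac{\operatorname{tr}\big(D^2G(X)\,d\langle X\rangle\big)}{G(X)}\Big).\tag{5.7}$$
Itô's formula gives $dY=Y\,D\log G(X)\cdot dX$, and (5.1) gives $0<Y\le e^{-\beta A}\max_PG$.

We sell this strategy against the market portfolio, a device also used by Fernholz, Karatzas and Ruf (2018, Section 5). That is, we take $r=1$ and
$$\varphi=-\varepsilon Y\,D\log G(X),\qquad Z=1+\varepsilon\big(Y(0)-Y\big).\tag{5.8}$$
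For small $\varepsilon>0$, depending only on $G$, we have $Z\ge1/2$ and $|\varphi|\le1/4$. In the equity case the holdings (2.7) are then positive. In every admissible model,
$$Z(t)\ge1+\varepsilon\Big(\min_PG-e^{-\beta T}\max_PG\Big)>1\qquad\text{for all }t\ge T.\tag{5.9}$$

## 6. The sharp horizon

The matching lower bound comes from running the same flow in each triangle of the fan.

**Proposition 4.** *We have $Q_C(T_*,0)=1$.*

*Proof.* Fix $U\in\mathcal U(C)$. By Proposition 1, it suffices to show $U(T_*,0)\ge1$.

Let $h_0$ be a profile with $h_0(\theta)\le R\cos\theta$, and let $h$ be its flow on $[0,T_0)$. For $v\sim w$ and $\nu=\nu_{vw}$, consider the arcs
$$\gamma_{vw}(t,\psi)=h(t,\psi)\nu(\psi)+h'(t,\psi)\nu'(\psi),\qquad0\le\psi\le\omega.\tag{6.1}$$
They satisfy $\gamma_{vw}(t,\psi)=\gamma_{wv}(t,\omega-\psi)$. The endpoint $\gamma_{vw}(t,0)=h(t,0)v$ does not depend on $w$. With $\kappa=1/\varrho$, direct differentiation gives
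$$\gamma'=\varrho\nu',\qquad\partial_t\gamma=-\tfrac12(\kappa\nu+\kappa'\nu')=\tfrac12\kappa^2\gamma''.\tag{6.2}$$

We check that the arcs lie in $C$. By symmetry, let $0\le\psi\le\theta$. Then $\gamma\cdot e_{vw}\ge0$ by (4.1). By (6.2), both $\gamma\cdot\nu'(\theta)$ and $\gamma\cdot\nu(\theta)$ are nondecreasing in $\psi$. Comparing with $\psi=\theta$ yields
$$\gamma\cdot\nu'(\theta)\le0,\qquad\gamma\cdot\nu(\theta)\le h(t,\theta)\le R\cos\theta.$$
These three inequalities describe the triangle with vertices $0$, $Rv$ and $R(v+w)/2$.

Set $\chi_{vw}(t,\psi)=U(t,\gamma_{vw}(t,\psi))$. By (6.2) and (3.2),
$$\partial_t\chi-\tfrac12\kappa^2\chi''=\partial_\tau U-\tfrac12D^2_{\nu'\nu'}U>0.\tag{6.3}$$
Fix $t_1<T_0$, and minimize $\chi_{vw}$ over all pairs $v\sim w$ and over $[0,t_1]\times[0,\omega]$. Suppose the minimum is attained at some $t>0$. There $\partial_t\chi\le0$, so $\chi''<0$ by (6.3). This rules out $0<\psi<\omega$, and by symmetry we may assume $\psi=0$.

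The minimum is then shared by all the arcs leaving $h(t,0)v$. Hence
$$\chi_{vw}'(t,0)=\varrho(t,0)\,DU\cdot e_{vw}\ge0\qquad\text{for every }w\sim v.$$
These numbers sum to zero by (2.2), so they all vanish. But then minimality forces $\chi''\ge0$, a contradiction.

The minimum is therefore attained at $t=0$, where $U\ge1$. So $U(t_1,h(t_1,0)v)\ge1$. Letting $t_1\uparrow T_0$ gives $U(T_0,0)\ge1$. By Lemma 2 we may let $T_0\to T_*$. $\square$

We can now state the first main result.

**Theorem 1.** *Let $P$ be balanced of type $(R,\omega)$, and let $T_*=R^2\sin\omega/\omega$.*

*(i) Some model in $\mathfrak M(0)$ is a $C$-valued martingale on $[0,T_*]$. For $T\le T_*$ it admits no relative arbitrage over $[0,T]$, and $\mathfrak u(T,0)=1$.*

*(ii) For every $T>T_*$ there are a constant $\varepsilon_0>0$ and an investment rule with $Z(0)=1$ such that $Z(t)\ge1+\varepsilon_0$ for all $t\ge T$, in every admissible model and from every initial configuration. In particular, $\sup_P\mathfrak u(T,\cdot)<1$.*

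*In the equity case, $T_*$ is given by (1.3) and the rule in (ii) is long-only.*

*Proof.* Proposition 4 and Lemma 1 give a $C$-valued martingale, started at $0$, with $A(t)=t$ on $[0,T_*]$. On that interval every nonnegative wealth process is a supermartingale. This proves (i). Part (ii) is (5.9). $\square$

Part (ii) answers the question of Larsson and Ruf about a common generating function, provided the generated strategy is combined with the market portfolio as in (5.8).

**Remark 2.** The lower bound does not rely on stocks defaulting. If $T<T_*$ and $s^2=T/T_*$, then $sX(t/s^2)$ is a martingale in the interior of $P$ with $A(t)=t$ on $[0,T]$.

**Remark 3.** The following picture is not used in the proofs. At time $t$, the martingale suggested by (6.2) lies on the network of arcs $\gamma_{vw}(T_0-t,\cdot)$. It diffuses along an arc, and at a junction it chooses each new excursion uniformly among the adjoining arcs, like the diffusion of Walsh (1978).

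### 6.1. Examples

For $k=1$, formula (1.4) gives the following values.

| $n$ | 3 | 4 | 5 | 10 | 100 | $\infty$ |
|---|---|---|---|---|---|---|
| $T_*(n)$ | 0.2757 | 0.3701 | 0.4248 | 0.5317 | 0.6262 | 0.6366 |

The sequence increases, because $R^2$ increases with $n$ while $\omega$ decreases to $\pi/2$. The limit $2/\pi$ governs every market that starts without a dominant stock, whatever the shape of its capital distribution.

**Corollary.** *Let $k=1$ and $3\le m\le n$. Suppose the initial weights are all at most $1/m$, and write $x=\mu(0)-\mathbf c$. Then*
$$\frac2\pi-O(1/m)=T_*(m)\le\sup\{T:\mathfrak u(T,x)=1\}\le T_*(n)<\frac2\pi.$$

*Proof.* The upper bound is Theorem 1(ii). For the lower bound, note that $\mu(0)\in\Delta_{n,m}$. So $\mu(0)$ is a convex combination of barycenters of faces of $\Delta_n$ with $m$ vertices. Proposition 4, applied within such a face, gives $Q_P(T_*(m),\cdot)=1$ at its barycenter. The concavity in Proposition 2 completes the proof. $\square$

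Theorem 1 and Proposition 2 also show that $T_*$ is the longest time for which a continuous martingale with $A(t)=t$ can almost surely be kept in $P$. By Larsson and Ruf (2024), this is the lifetime of the minimum curvature flow of $P$, whose normal speed is half the smallest principal curvature.

Every regular polytope of dimension at least two is balanced, by symmetry, so (2.6) gives its lifetime. The cube $[-1,1]^d$ has lifetime $\sqrt{d-1}/\arcsin(d^{-1/2})$. The unit cross-polytope has lifetime $2/\pi$ in every dimension $d\geq2$.

## 7. Reduction to two dimensions

We now show that the fan is least favorable at every horizon. Let $\tilde P\subset\tilde E$ be a second balanced polytope of the same type $(R,\omega)$, possibly equal to $P$. Its attributes carry a tilde.

For $x\in E$, define
$$\mathcal Y(x)=\big\{y\in\tilde\Sigma:\ |y|\le|x|,\ \tilde a(y)\ge a(x)\big\}.\tag{7.1}$$
This set is compact and contains $|x|\tilde v$ for every $\tilde v\in\tilde{\mathcal V}$. The correspondence $\mathcal Y$ is positively homogeneous and has a closed graph.

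**Lemma 4.** *If $x\in P$, then $\mathcal Y(x)\subset\tilde C$.*

*Proof.* Write $y\in\mathcal Y(x)$ as $|y|\nu_{\tilde v\tilde w}(\tilde\psi)$ with $0\le\tilde\psi\le\theta$. Then $\tilde a(y)=|y|\cos\tilde\psi$. If $|x|\le R\cos\theta$, the claim follows from (2.5).

Suppose $|x|>R\cos\theta$, and let $\psi$ be the angle between $x$ and a nearest $v\in\mathcal V$. Since $x\in P$, we have $x\cdot p\le Ra(p)$ for all $p$. The choice $p=x/|x|$ gives $|x|\le R\cos\psi$, so $\psi<\theta$.

Next let $p$ be the unit vector at angle $\theta$ from $v$, on a great circle running from $v$ through $x/|x|$. Then $a(p)=\cos\theta$ by Remark 1. Hence $|x|\cos(\theta-\psi)\le R\cos\theta$.

Finally, (7.1) implies $|y|\le|x|$ and $\tilde\psi\le\psi$. So $y$ satisfies (2.5). $\square$

### 7.1. Extending a supersolution from the fan

Fix $U\in\mathcal U(\tilde C)$, and choose $\delta>0$ such that (3.2) holds on $(1+\delta)\tilde C$. Let $O$ be the interior of $(1+\delta)P$, which is a neighborhood of $P$. On $\mathbb R\times O$ define
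$$W(\tau,x)=\min_{y\in\mathcal Y(x)}U\big(\tau+|x|^2-|y|^2,\ y\big).\tag{7.2}$$
This function is locally bounded and lower semicontinuous. By Lemma 4, it is nonnegative and nonincreasing in $\tau$.

We show that $W$ is a supersolution in the full space. Arguments showing that an envelope inherits this property are familiar from Alvarez, Lasry and Lions (1997). Here the point is to match each step in $E$ by a random step in the fan.

**Lemma 5.** *For each $(\tau,x)\in\mathbb R\times O$ and each unit vector $\xi\in E$,*
$$\tfrac12W(\tau-\varepsilon^2,x+\varepsilon\xi)+\tfrac12W(\tau-\varepsilon^2,x-\varepsilon\xi)\le W(\tau,x)\tag{7.3}$$
*holds for all sufficiently small $\varepsilon>0$.*

*Proof.* Let $\eta$ be a centered random vector in $\tilde E$ with finitely many values. For $y\in(1+\delta)\tilde C$ and $\sigma\in\mathbb R$, Taylor's formula and (3.2) give
$$\mathbb E\,U\big(\sigma-\varepsilon^2|\eta|^2,\ y+\varepsilon\eta\big)\le U(\sigma,y)\qquad\text{for small }\varepsilon>0.\tag{7.4}$$
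The inequality is strict unless $\eta\equiv0$.

*Step 1: transversal steps.* For $y=|y|\nu_{\tilde v\tilde w}(\tilde\psi)$ with $0\le\tilde\psi\le\theta$, define a random unit vector $N_y$ as follows.

* If $y\ne0$ and $\tilde\psi>0$, let $N_y=\pm\nu'_{\tilde v\tilde w}(\tilde\psi)$ with equal probabilities.
* If $y\ne0$ and $\tilde\psi=0$, let $N_y$ be uniform on $\{e_{\tilde vu}:u\sim\tilde v\}$.
* If $y=0$, let $N_y$ take each value $u\in\tilde{\mathcal V}$ with probability proportional to $d_u$.

By (2.2), $N_y$ is centered. It is orthogonal to $y$, and $y+\varepsilon N_y\in\tilde\Sigma$ for small $\varepsilon>0$.

Put $\Psi(y)=U(\tau+|x|^2-|y|^2,y)$. By (7.4), for $y\in(1+\delta)\tilde C$ and small $\varepsilon>0$,
$$\Psi(y+\varepsilon N_y)<\Psi(y)\quad\text{with positive probability.}\tag{7.5}$$

*Step 2: the position of a minimizer.* Let $y$ attain the minimum in (7.2).

Suppose first that $a(x)\le|x|\cos\theta$. Then $\mathcal Y(x)$ contains every point of $\tilde\Sigma$ of norm $|x|$. So the set $\{z\in\tilde\Sigma:|z|\le|x|\}$ lies in $(1+\delta)\tilde C$. By (7.5), the minimum of $\Psi$ over this set is attained only at points of norm $|x|$. It follows that $|y|=|x|$.

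Consequently, if $|y|<|x|$, then $a(x)>|x|\cos\theta>0$, and so $y\ne0$. In that case (7.5) and minimality show that $y+\varepsilon N_y$ violates the last constraint in (7.1) with positive probability, for all small $\varepsilon$. This forces $\tilde a(y)=a(x)$. It also forces $\tilde\psi>0$, since otherwise $\tilde a(y+\varepsilon N_y)\ge y\cdot\tilde v=\tilde a(y)$.

For $x\neq0$, let $\psi$ be the angle between $x$ and a nearest $v\in\mathcal V$. We have shown that one of the following cases occurs.

(a) $x=0$ and $y=0$.

(b) $|y|=|x|>0$, and either $\tilde a(y)>a(x)$ or $\tilde\psi=0$.

(c) $y\neq0$, $\tilde a(y)=a(x)$ and $0<\tilde\psi\le\psi\le\theta$, with $\psi<\theta$ if $|y|<|x|$.

*Step 3: matching the steps.* Let $\iota=\pm1$ be a fair sign, independent of $N_y$. It suffices to find a centered $\eta$ with finitely many values such that
$$y\cdot\eta=\iota\,x\cdot\xi\qquad\text{and}\qquad y+\varepsilon\eta\in\mathcal Y(x+\varepsilon\iota\xi)\ \text{ for small }\varepsilon>0.\tag{7.6}$$
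Indeed, with $\sigma=\tau+|x|^2-|y|^2$, these properties give
$$W(\tau-\varepsilon^2,x+\varepsilon\iota\xi)\le U(\sigma-\varepsilon^2|\eta|^2,y+\varepsilon\eta).$$
Then (7.3) follows from (7.4).

In case (a), take $\eta=N_0$. Then $|\varepsilon\eta|=\tilde a(\varepsilon\eta)=\varepsilon\ge a(\varepsilon\iota\xi)$.

In case (b), put $b=x\cdot\xi/|x|$ and take
$$\eta=\iota b\,y/|y|+\sqrt{1-b^2}\,N_y.$$
The first condition in (7.6) holds. For small $\varepsilon$, the point $y+\varepsilon\eta$ lies in $\tilde\Sigma$ and has the same norm as $x+\varepsilon\iota\xi$. If $\tilde a(y)>a(x)$, the remaining constraint holds by continuity. Otherwise $y=|x|\tilde v$ and $x=|x|v$, so for small $\varepsilon$
$$a(x+\varepsilon\iota\xi)=|x|+\varepsilon\iota b=(y+\varepsilon\eta)\cdot\tilde v\le\tilde a(y+\varepsilon\eta).$$

In case (c), write $x=a(x)v+se$ and $y=a(x)\tilde v+\tilde s\tilde e$. Here $e\perp v$ is a unit vector, $\tilde e=e_{\tilde v\tilde w}$, and $0<\tilde s\le s$. Take
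$$\eta=\iota\Big[(\xi\cdot v)\,\tilde v+\frac s{\tilde s}(\xi\cdot e)\,\tilde e\Big].$$
The first condition in (7.6) holds. For small $\varepsilon$, the point $y+\varepsilon\eta$ stays in the planar sector spanned by $\tilde v$ and $\tilde w$.

If $\tilde s<s$, the norm constraint holds by continuity. If $\tilde s=s$, it follows from $|\eta|\le1$ and the first condition in (7.6).

For the last constraint, note that
$$(y+\varepsilon\eta)\cdot\tilde v=(x+\varepsilon\iota\xi)\cdot v.$$
This suffices when $v$ is the only element of $\mathcal V$ nearest to $x$. Otherwise Remark 1 shows that there is exactly one more, say $w$, and that $\psi=\theta$ and $e=e_{vw}$. Then $|y|=|x|$, so $\tilde s=s$. By (2.1) we also have
$$(y+\varepsilon\eta)\cdot\tilde w=(x+\varepsilon\iota\xi)\cdot w.$$
Thus (7.6) holds in every case. $\square$

### 7.2. The highest return

**Theorem 2.** *Let $P$ be balanced of type $(R,\omega)$, and let $T>0$.*

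*(i) For every $x$ in the fan $C$, we have $\mathfrak u(T,x)=Q_C(T,x)$.*

*(ii) The function $\mathfrak u(T,\cdot)$ attains its maximum over $P$ at the origin.*

*(iii) For $0\le\psi\le\theta$ and $r\geq0$ satisfying (2.5), the value $\mathfrak u(T,r\nu_{vw}(\psi))$ depends only on $T,r,\psi,R$ and $\omega$. It is the same for all balanced polytopes of this type, whatever their dimension.*

*Proof.* Let $U$ and $W$ be as in Section 7.1. A smooth function that touches $W$ from below at a point satisfies (7.3) there. So, for each unit vector $\xi$, the function $W$ is a viscosity solution of the linear inequality
$$\partial_\tau W-\tfrac12D^2_{\xi\xi}W\ge0\qquad\text{on }\mathbb R\times O.$$
This inequality then holds in the sense of distributions [compare Ishii (1995)]. Indeed, the local inf-convolutions of $W$ are semiconcave viscosity supersolutions that increase to $W$. They satisfy the inequality almost everywhere by Alexandrov's theorem, and the singular parts of their Hessians are nonpositive.

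Let $W_j$ be mollifications of $W$ with radii tending to zero. On $\mathbb R\times P$ they satisfy
$$W_j\ge0,\qquad\tfrac12D^2_{\xi\xi}W_j\le\partial_\tau W_j\le0.$$
In particular, $W_j(0,\cdot)$ is concave, so its minimum $m_j$ over $P$ is attained at a vertex. Since $\mathcal Y(Rv)=R\tilde{\mathcal V}$, we have $W(0,Rv)\ge1$. Lower semicontinuity gives $\liminf_jm_j\ge1$. Applying Itô's formula and Fatou's lemma as in Proposition 1, we get
$$m_jQ_P(T,x)\le W_j(T,x),\qquad x\in P.$$

Now let $\pi:E\to\tilde\Sigma$ be continuous, with $\pi(z)\in\mathcal Y(z)$ and $|\pi(z)|=|z|$ for all $z$. Then $W(\tau,z)\le U(\tau,\pi(z))$, and the right-hand side is continuous. Letting $j\to\infty$ gives
$$Q_P(T,x)\le U\big(T,\pi(x)\big).\tag{7.7}$$

First take $\pi(z)=|z|\nu_{\tilde v\tilde w}(\alpha(z))$, for any pair $\tilde v\sim\tilde w$. Minimizing (7.7) over $U$ and using Proposition 1, we obtain
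$$Q_P(T,x)\le Q_{\tilde C}\big(T,\pi(x)\big)\le Q_{\tilde P}\big(T,\pi(x)\big).$$
If $\tilde P=P$ and $x\in C$, we can arrange $\pi(x)=x$. This proves (i), in view of Proposition 2. Exchanging the roles of $P$ and $\tilde P$ proves (iii).

For (ii), let $\tilde P=P$. By (2.2) there is $v\in\mathcal V$ with $DU(T,0)\cdot v\le0$. Take $\pi(z)=|z|v$. The function $U(T,\cdot)$ is concave on the segment from $0$ to $Rv$, so (7.7) gives $Q_P(T,x)\le U(T,0)$. Minimizing over $U$ yields $\mathfrak u(T,x)\le Q_C(T,0)=\mathfrak u(T,0)$. $\square$

### 7.3. A least favorable model

Fix $T>0$ and $x\in C$ with $\mathfrak u(T,x)>0$. By Theorem 2 and Lemma 1, there is a $C$-valued martingale started at $x$, with $A(t)=t\wedge\zeta$ and $\mathbb Q(\zeta\ge T)=\mathfrak u(T,x)$. Condition it on $\{\zeta\ge T\}$. By Proposition 2, the result is an admissible model that stays in the fan on $[0,T]$. In this model no strategy, even one designed for it alone, guarantees a relative return above $1/\mathfrak u(T,x)$.

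In the equity case with $k=1$, the set $\mathbf c+C$ consists of the weight vectors whose $n-2$ smallest entries are equal. Thus, from the worst initial configuration, two large stocks and a uniform remainder restrict the investor as much as all sufficiently volatile markets together. The identities of the two large stocks may change over time.

For $T>T_*$ we do not have a closed form for the return. Theorem 2 reduces its computation to a control problem on the triangles of the fan.
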